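\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Serve}{\textnormal{\textsc{Serve}}}

\title{A Simple Algorithm for Online Vertex Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online Vertex Connectivity Augmentation asks us to add edges to a $k$-vertex-connected graph, at low cost, so that each arriving pair of vertices becomes $(k+1)$-vertex-connected. Long, Mahabadi, and Tarnawski recently achieved competitive ratio $O((k+\log n)\log n)$, deterministically in $\poly(2^k,n)$ time and with randomization in expected polynomial time. They divide the minimum cuts into two classes and invoke online algorithms for node-weighted Steiner forest, set cover, and covering linear programs.

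We give a short, self-contained proof of both results that uses neither the division nor these algorithms. It rests on one observation: an edge can join two components other than the largest for at most one minimum cut. As a consequence, shortest paths and a multiplicative update suffice to repair all cuts. The deterministic and randomized algorithms differ only in how coin tosses are decided, and they share one analysis.
\end{abstract}

\section{Introduction}

In online survivable network design, pairs of vertices arrive over time and must be joined by several disjoint paths, using edges that cannot be returned once bought. Good algorithms for edge-disjoint paths go back to Gupta, Krishnaswamy, and Ravi~\cite{GKR09}. For vertex-disjoint paths between arbitrary pairs, the first results are due to Long, Mahabadi, and Tarnawski~\cite{LMT26}. The purpose of this paper is to simplify the proof of their main theorem.

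\paragraph{The augmentation problem.}
Their theorem concerns raising connectivity by one.

\begin{definition}[OVCA]
In \emph{Online Vertex Connectivity Augmentation} we know in advance an integer $k\ge1$, an $n$-vertex graph $G=(V,E)$ with costs $c:E\to\mathbb R_{\ge0}$, and a $k$-vertex-connected spanning subgraph $F$ whose edges cost zero. The edges in $U=E\setminus E(F)$ are called \emph{links}. Demands $(s,t)$ arrive one by one. After each arrival we must enlarge our set $X\subseteq U$ of purchased links so that $F\cup X$ has $k+1$ internally disjoint $s$--$t$ paths. We compare $c(X)$ with $\OPT$, the least cost of a link set that serves all demands.
\end{definition}

\paragraph{Results.}
We give a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{LMT26}}]\label{thm:main}
OVCA admits
\begin{enumerate}
\item a deterministic $O((k+\log n)\log n)$-competitive algorithm that runs in $\poly(2^k,n)$ time, and is thus polynomial and $O(\log^2n)$-competitive when $k=O(\log n)$;
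\item a Las Vegas algorithm that has expected cost $O((k+\log n)\log n)\cdot\OPT$ and runs in expected polynomial time.
\end{enumerate}
\end{theorem}

The proof in~\cite{LMT26} calls a minimum cut \emph{shattering} if it leaves more than $k$ components. Shattering cuts are listed by a shredder algorithm~\cite{CT99} and encoded in an auxiliary graph, which is handed to an online node-weighted Steiner forest algorithm~\cite{BEV25}. The encoding is justified by a containment lemma and an induction along auxiliary paths. The other cuts go to online set cover~\cite{AAABN09} for part~1, and to an online LP solver~\cite{GLQ21} with a separation oracle and a rounding scheme for part~2.

Our algorithm has three steps, works in $G$ itself, and treats all cuts alike. Of the tools used in~\cite{LMT26} we keep only Menger's theorem, maximum flows, and Kanevsky's classical bound on the number of minimum cuts. The analysis also shows that the randomized algorithm withstands an adaptive adversary, whereas \cite{LMT26} assumes an oblivious one. We do not revisit the offline and hardness results of~\cite{LMT26}.

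\paragraph{Organization of the paper.}
Section~\ref{sec:related} gives the sources of our techniques, Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} sets up notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg}, and Section~\ref{sec:open} has two questions. For completeness, Appendix~\ref{sec:count} proves the form of Kanevsky's bound that we use.

\subsection{Related Work}\label{sec:related}

\paragraph{Online Steiner problems.}
Our path purchases, and their analysis by disjoint balls at each scale, are a version of the augmented greedy algorithm of Berman and Coulston~\cite{BC97}. Hajiaghayi, Liaghat, and Panigrahi~\cite{HLP13} combined that algorithm with an online covering problem to handle node weights. Borst, Eli\'a\v{s}, and Venzin~\cite{BEV25} saved a logarithm by sharing one covering instance among all scales. We follow this plan. In our setting their facility location subroutine can be replaced by a single weight update per ball.

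\paragraph{Online covering.}
Multiplicative updates, and derandomization by a potential summed over all possible constraints, come from Alon, Awerbuch, Azar, Buchbinder, and Naor~\cite{AAABN09}. Martingale analyses of rounding for adaptively chosen constraints, with a cheapest element as a fallback, appear in~\cite{BEV25} and in the work of Hajiaghayi and Seddighin~\cite{HS26}. The latter also toss a fresh coin at each update and never list their exponentially many constraints. Our potential weights each constraint by the price of its fallback, so that no estimate of $\OPT$ is needed.

\paragraph{Minimum vertex cuts.}
Cheriyan and Thurimella~\cite{CT99} observed that $k$ disjoint paths across a $k$-vertex cut enter only two of its components. This is the first step of our Locality Lemma. Setting one large component apart from the others is also familiar from work on shredders; see, e.g.,~\cite{HLPS24}. We have not seen the lemma itself stated before. The lemma and its use to decouple the cuts are the main new ingredients here.

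\paragraph{Other augmentation problems.}
For the online edge-connectivity problem, see Garg and Subramanian~\cite{GS26} and the $O(\log n)$-competitive algorithm of Garg, Hommelsheim, and Lindermayr~\cite{GHL26}. Belgi and Nutov~\cite{BN26} give a constant-factor approximation for offline vertex-connectivity augmentation of all pairs.

\section{Technical Overview}\label{sec:overview}

\paragraph{One Steiner forest problem per cut.}
A solution must connect each demand pair after the deletion of any minimum cut $C$ that avoids the pair. For a single $C$, this is ordinary edge-weighted Steiner forest in $G-C$. There, augmented greedy pays for its purchases with balls around terminals: balls of equal radius are disjoint, and the optimum has to pay to leave each one. The obstacle is that balls belonging to different cuts may all charge the same link.

\paragraph{Two ways to leave a ball.}
Call the largest component of $F-C$ the \emph{hub} of $C$. We only use balls that avoid the hub. The optimum can leave such a ball in two ways.
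\begin{itemize}
\item It uses links among non-hub components. Each link plays this role for at most one cut (Lemma~\ref{lem:local}), so the usual charging works for all cuts at once.
\item It uses a link from the ball to the hub. Whenever we create a ball, we multiply up the weights of all such links. Weights stay bounded, so each link $e$ is charged only $O(\log n)\cdot c(e)$ in this way.
\end{itemize}
We buy links at random as their weights grow. There are only $2^k\poly(n)$ possible balls, so weight $O(k+\log n)$ on the links from a ball to the hub is enough to get one of them bought. Multiplying the two factors gives the competitive ratio.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the Instance}

Graphs are simple and undirected, and logarithms are to base $2$. We write $\kappa_J(s,t)$ for the largest number of internally disjoint $s$--$t$ paths in a graph $J$, and call $J$ \emph{$k$-vertex-connected} if $\kappa_J(s,t)\ge k$ for all pairs. We will twice use the inequality
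\begin{equation}\label{eq:exp}
1+x\ge 2^x\qquad(0\le x\le1).
\end{equation}

We assume that every demand can be satisfied in $G$. Links of cost zero are bought at the start and moved into $F$, so all links have positive cost. Let $m=|U|$; we may assume $m\ge1$. Running times count arithmetic operations on the costs.

\subsection{Minimum Cuts}

To treat adjacent and non-adjacent demands together, we let a cut contain an edge. A \emph{cut} is a set $C$ such that $F-C$ is disconnected and $C$ consists either of $k$ vertices, or of $k-1$ vertices and one edge of $F$. In the second case the edge is a bridge of the connected graph left by deleting the vertices, so $F-C$ has exactly two components. We say that $C$ \emph{separates} $s$ and $t$ in a graph $J$ if they lie in different components of $J-C$.

\begin{lemma}[Menger]\label{lem:menger}
For $X\subseteq U$, we have $\kappa_{F\cup X}(s,t)\le k$ if and only if some cut separates $s$ and $t$ in $F\cup X$. Such a cut can be found with one maximum flow computation.
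\end{lemma}
\begin{proof}
Internally disjoint $s$--$t$ paths use distinct elements of a separating cut. Conversely, suppose $\kappa_{F\cup X}(s,t)\le k$. Since $F$ already has $k$ such paths, equality holds and $st\notin X$. If $st\notin E(F)$, Menger's theorem gives $k$ separating vertices. Otherwise it gives $k-1$ separating vertices in $(F\cup X)-st$, and we add the edge $st$ to them.
\end{proof}

\begin{lemma}[cf.\ Kanevsky~\cite{Kan90}]\label{lem:count}
There are at most $2^kn^4$ cuts, and they can be listed deterministically in $\poly(2^k,n)$ time.
\end{lemma}

Kanevsky showed that a $k$-vertex-connected graph has $O(2^kn^2)$ separating sets of $k$ vertices, and that they can be listed in $\poly(2^k,n)$ time. Applying this to $F$ and to each $(k-1)$-vertex-connected graph $F-e$ gives Lemma~\ref{lem:count} up to an immaterial constant factor. Appendix~\ref{sec:count} has a direct proof.

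\section{The Online Algorithm}\label{sec:alg}

We prove the structural lemma in Section~\ref{sec:local} and describe the weight update in Section~\ref{sec:serve}. The algorithm and its analysis follow.

\subsection{The Locality Lemma}\label{sec:local}

\begin{definition}[Hubs and local links]
The \emph{hub} $H_C$ of a cut $C$ is the vertex set of a component of $F-C$ with the most vertices, ties being broken lexicographically. A link is \emph{local to $C$} if its ends lie in two different components of $F-C$, neither of which is the hub.
\end{definition}

\begin{lemma}[Locality Lemma]\label{lem:local}
Every link is local to at most one cut.
\end{lemma}
\begin{proof}
Suppose $uv$ is local to cuts $C\ne D$. Each leaves at least three components, so each consists of $k$ vertices. Take $k$ internally disjoint $u$--$v$ paths in $F$. Each path has exactly one vertex of $C$ and exactly one of $D$. In particular, the paths cover $D$. Deleting the $C$-vertex of a path leaves one piece containing $u$ and one containing $v$, so the paths avoid $H_C$. Hence $H_C\cap D=\emptyset$.

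Choose $x\in C\setminus D$. It has an $F$-neighbor in $H_C$, since otherwise $C\setminus\{x\}$ would disconnect $F$. Thus $H_C\cup\{x\}$ is connected in $F-D$, and $|H_D|>|H_C|$. By symmetry $|H_C|>|H_D|$, a contradiction.
\end{proof}

\begin{remark}
The lemma needs no assumption on the number of components. The counterexample in~\cite[Appendix A]{LMT26} shows that the auxiliary graph used there does need one, because a path in that graph can pass from one cut to another. Each path we buy for a cut $C$ lies in $G-C$, so this issue does not arise.
\end{remark}

\subsection{Exit Sets and the Weight Update}\label{sec:serve}

\paragraph{Exit sets.}
Let $d_C$ be the shortest-path distance in $G-C$ under the costs $c$. For a vertex $v\notin C$ and $r>0$, define the \emph{ball} and its \emph{exit set} by
\[
B_C(v,r)=\{u: d_C(v,u)\le r\},\qquad
R_C(v,r)=\{uh\in U: u\in B_C(v,r),\ h\in H_C\}.
\]
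Let $\Rcal$ be the family of all nonempty exit sets. It does not depend on the demands or the purchases. Each pair $(C,v)$ has at most $n$ distinct balls, so $|\Rcal|\le M:=2^kn^6$ by Lemma~\ref{lem:count}. Put
\[
\lambda=\lceil\log M\rceil+2=O(k+\log n).
\]

\paragraph{The update.}
The procedure $\Serve$ maintains a set $Y$ of links, initially empty, and a weight $w_e$ for each link, initially $1/m$. A \emph{request} of \emph{radius} $r>0$ is a pair $(R,r)$, where $R$ is a (possibly empty) exit set such that
\begin{equation}\label{eq:valid}
e\notin Y\quad\text{and}\quad c(e)\ge r\qquad\text{for all }e\in R.
\end{equation}
Writing $w(R)=\sum_{e\in R}w_e$, the call $\Serve(R,r)$ does the following.
\begin{itemize}
\item If $w(R)\ge\lambda$, the request is \emph{heavy}. Add a cheapest link of $R$ to $Y$.
\item Otherwise the request is \emph{light}. For each $e\in R$ in turn, let $\Delta=w_er/c(e)$, increase $w_e$ by $\Delta$, and toss a coin that adds $e$ to $Y$ with probability $p=\min\{1,\Delta\}$.
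\end{itemize}

\begin{lemma}\label{lem:serve}
Consider at most $2m$ requests, each of which may depend on earlier tosses. Let $L$ be the total radius of the light requests.
\begin{enumerate}
\item[(a)] The heavy requests have total radius at most $c(Y)$.
\item[(b)] For each link $e$, the light requests with $e\in R$ have total radius at most $c(e)\log(2\lambda m)$.
\item[(c)] $\Ex[c(Y)]\le2\lambda\,\Ex[L]$. Moreover, given a list of $\Rcal$, the outcomes of the tosses can be chosen deterministically and online, in $\poly(M)$ time, so that $c(Y)\le2\lambda L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from~\eqref{eq:valid}. For (b), a weight $w_e$ is updated only when it is below $\lambda$, and it is then multiplied by $1+r/c(e)$. This factor lies between $2^{r/c(e)}$ and $2$ by \eqref{eq:exp} and~\eqref{eq:valid}. If $\rho$ is the total radius in question, we get $2^{\rho/c(e)}/m\le w_e\le2\lambda$, as required.

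For (c), let $\mu_Q$ be the least cost of a link in $Q\in\Rcal$. Let $g_Q$ be the product of $1+p$ over all tosses made so far for links in $Q$. Define
\[
\Phi=c(Y)+\frac1M\sum_{Q\in\Rcal:\ Q\cap Y=\emptyset}\mu_Q\,(g_Q-1).
\]
Initially $\Phi=0$, and $\Phi\ge c(Y)$ at all times.

\emph{Light requests.} Consider a toss for $e$ with probability $p$, conditioned on the past. The expected increase of $c(Y)$ is $p\,c(e)$. A term of the sum changes only if $e\in Q$, in which case $\mu_Q\le c(e)$. The term disappears with probability $p$, so its expected increase is
\[
\mu_Q\Big[(1-p)\big((1+p)g_Q-1\big)-(g_Q-1)\Big]=\mu_Q\,(p-p^2g_Q)\le p\,c(e).
\]
There are at most $M$ terms. So $\Phi$ increases in expectation by at most $2p\,c(e)\le2rw_e$, where $w_e$ is the weight before the request. Summing over $e\in R$ gives at most $2\lambda r$.

\emph{Heavy requests.} Since $R\cap Y=\emptyset$, every earlier toss for a link of $R$ failed, and therefore had $p=\Delta<1$. These probabilities sum to $w(R)-|R|/m\ge\lambda-1$. By~\eqref{eq:exp}, $g_R\ge2^{\lambda-1}\ge M+1$. The purchase adds $\mu_R$ to $c(Y)$ and removes the term of $R$, which contributed at least $\mu_R$ to $\Phi$. Any other removed terms are nonnegative, so $\Phi$ does not increase.

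Summing over the requests gives $\Ex[\Phi]\le2\lambda\,\Ex[L]$. For the deterministic version, decide each toss by taking, among its outcomes of positive probability, one that minimizes $\Phi$. The actual increase is then at most the expected one, so $\Phi\le2\lambda L$.
\end{proof}

\subsection{The Algorithm}

Let $d^X_C$ be the distance in $G-C$ when the links of the current set $X$ cost zero. Note that $d^X_C\le d_C$, and that $d_C^X$ never increases as $X$ grows. For every cut $C$ and every $r\in\{2^i:i\in\mathbb Z\}$ we keep a set $A_{C,r}$ of \emph{anchors}, initially $H_C$. It is stored only once it is first used.

\medskip
\noindent\textbf{On arrival of $(s,t)$:} while some cut $C$ separates $s$ and $t$ in $F\cup X$, do the following.
\begin{enumerate}
\item Let $r$ be the power of two with $4r<d_C^X(s,t)\le8r$.
\item For $v=s$ and then $v=t$: if $d_C^X(v,A_{C,r})>2r$, add $v$ to $A_{C,r}$, call $\Serve(R_C(v,r),r)$, and buy all links that it adds to $Y$.
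\item Find shortest paths under $d_C^X$ from $s$ to $t$, from $s$ to $A_{C,r}$, and from $t$ to $A_{C,r}$. Buy the links of all three.
\end{enumerate}
We say that this iteration has \emph{type} $(C,r)$, and that a vertex added in Step~2 is a \emph{center} of type $(C,r)$. Each center makes exactly one request.

\paragraph{Feasibility.}
By Lemma~\ref{lem:menger}, an optimal solution connects $s$ to $t$ in $G-C$. Hence $0<d_C^X(s,t)\le\OPT$ in Step~1, so $r$ exists and $r\le\OPT$. Every iteration connects $s$ to $t$ in $(F\cup X)-C$, and thus buys a new link. So the whole run has at most $m$ iterations and $2m$ requests. When the loop ends, the demand is satisfied by Lemma~\ref{lem:menger}.

\paragraph{Validity of the requests.}
When $v$ becomes a center of type $(C,r)$, its $d_C^X$-distance from $H_C$ and from all earlier centers of that type exceeds $2r$. So every link of $R_C(v,r)$ is unbought and costs more than $r$. As $Y\subseteq X$, this gives~\eqref{eq:valid}. Since $d_C\ge d^X_C$, it also follows that
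\begin{equation}\label{eq:disjoint}
\text{the balls $B_C(v,r)$ around the centers of type $(C,r)$ are pairwise disjoint and avoid $H_C$.}
\end{equation}

\subsection{The Analysis: Proof of Theorem~\ref{thm:main}}

We compare both $c(X)$ and $\OPT$ with $L$, the total radius of the light requests. The next two lemmas hold for every outcome of the tosses.

\begin{lemma}\label{lem:upper}
$c(X)\le24L+25\,c(Y)$.
\end{lemma}
\begin{proof}
Fix a type $(C,r)$, and suppose it has $z$ centers in the end. Track the number of components of $(F\cup X)-C$ that meet $A_{C,r}$. It starts at $1$ and stays positive. It rises only when a center of this type is added, and then by at most $1$.

Consider an iteration of this type that adds no center. At its start, $s$ and $t$ are each within $d_C^X$-distance $2r$ of the anchors to which Step~3 joins them. These anchors lie in different components, because $d_C^X(s,t)>4r$. Step~3 connects them, so the number drops. Hence at most $z$ iterations of this type add no center, and there are at most $2z$ in all.

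Step~3 costs at most $8r+2r+2r=12r$, which amounts to at most $24r$ per center. Summing over all types and using Lemma~\ref{lem:serve}(a), Step~3 costs at most $24(L+c(Y))$ in total. Step~2 costs $c(Y)$.
\end{proof}

\begin{lemma}\label{lem:lower}
$L\le\big(\log(2\lambda m)+2\log m+4\big)\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $X^*$ be an optimal solution. By Lemma~\ref{lem:serve}(b), the light requests whose exit set meets $X^*$ have total radius at most $\log(2\lambda m)\cdot\OPT$. Call a request \emph{missed} if its exit set is disjoint from $X^*$. It remains to bound the total radius of the missed requests.

Consider a missed request, made by a center $v$ of type $(C,r)$. Let $B=B_C(v,r)$, and let $v'$ be the other vertex of the demand being served. Since $d_C(v,v')>4r$, we have $v'\notin B$. Take a cheapest $v$--$v'$ path in $(F\cup X^*)-C$, and let $P$ be its initial segment up to the first vertex outside $B$. Then $c(P)>r$.

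We claim that all links of $P$ are local to $C$. An edge of cost zero cannot leave a ball, so the last edge of $P$ is a link of $X^*$. It does not end in $H_C$, because the request is missed. The other vertices of $P$ lie in $B$, so $P$ avoids $H_C$ by~\eqref{eq:disjoint}. Finally, no link of $P$ has both ends in one component of $F-C$, since it could then be replaced by a path of cost zero. This proves the claim.

Charge the request to the links of $P$, each of which has an end in $B$. Now fix $r$. By the Locality Lemma, all requests that charge a given link belong to the same cut. By~\eqref{eq:disjoint}, at most two of them have radius $r$, one for each end of the link. Therefore the missed requests of radius $r$, over all cuts, have total radius at most $2\,\OPT$.

There are at most $\log m+1$ powers of two in $(\OPT/m,\OPT]$. The requests with $r\le\OPT/m$ number at most $2m$, and so contribute at most $2\,\OPT$. Thus the missed requests have total radius at most $(2\log m+4)\cdot\OPT$.
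\end{proof}

\paragraph{Competitive ratio.}
Since $k<n$ and $m\le n^2$, Lemma~\ref{lem:lower} gives $L=O(\log n)\cdot\OPT$. Combining it with Lemmas \ref{lem:upper} and~\ref{lem:serve}(c), we obtain
\[
\Ex[c(X)]\le(24+50\lambda)\,\Ex[L]=O((k+\log n)\log n)\cdot\OPT.
\]
If the tosses are decided as in Lemma~\ref{lem:serve}(c), the same bound holds without expectations.

\paragraph{Running time.}
Each test of the loop condition is one maximum flow computation. Each of the at most $m$ iterations computes the components of $F-C$, runs $O(1)$ shortest-path computations, and makes at most $2m$ weight updates and tosses. The randomized algorithm never looks at $\Rcal$ or $\Phi$, so it runs in polynomial time, and its solution is always feasible. The deterministic algorithm also lists $\Rcal$ using Lemma~\ref{lem:count} and evaluates $\Phi$ at each toss, which takes $\poly(2^k,n)$ time in all.

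For rational costs these bounds also hold in the bit model, up to a polynomial in the input length. Indeed, each $w_e$ and each $g_Q$ is a product of polynomially many rationals of polynomial length, and a coin of rational bias can be simulated with an expected constant number of fair bits. This proves both parts of Theorem~\ref{thm:main}.\qed

\begin{remark}
Lemma~\ref{lem:serve} allows adaptive requests, and Lemma~\ref{lem:lower} holds in every run. So even if the demands depend on earlier tosses, $\Ex[c(X)]=O((k+\log n)\log n)\cdot\Ex[\OPT]$.
\end{remark}

\section{Open Questions}\label{sec:open}

Two questions of~\cite{LMT26} take a concrete form in this proof.
\begin{enumerate}
\item Our deterministic algorithm spends exponential time only on listing $\Rcal$ and evaluating $\Phi$. Is there a substitute for $\Phi$ that can be computed in polynomial time?
\item The Locality Lemma and Lemma~\ref{lem:count} both concern globally minimum cuts. Do they have analogues that would allow augmentation by two?
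\end{enumerate}

\appendix
\section{Counting Minimum Cuts: Proof of Lemma~\ref{lem:count}}\label{sec:count}

A reader who accepts Kanevsky's theorem can skip this appendix. The argument starts from the standard lattice structure of minimum $s$--$t$ cuts; see, e.g.,~\cite{PQ80}.

\begin{lemma}\label{lem:st}
Let $s,t$ be non-adjacent vertices of a $j$-vertex-connected graph $J$ on $n$ vertices. At most $2^jn^2$ sets of $j$ vertices separate $s$ and $t$, and they can be listed in $\poly(2^j,n)$ time.
\end{lemma}

Lemma~\ref{lem:count} follows by applying this to every pair $s,t$. If $st\notin E(F)$, take $J=F$ and $j=k$; these pairs account for all cuts without an edge. If $st\in E(F)$, take $J=F-st$ and $j=k-1$; this accounts for the cuts containing the edge $st$.

\begin{proof}
The case $j=0$ is trivial. Otherwise fix internally disjoint $s$--$t$ paths $P_1,\dots,P_j$. A separator of size $j$ has one vertex on each path, and we identify it with the vector $p\in\mathbb Z^j$ of their positions, counted from $s$. Let $S_p$ be the component of $s$ in $J-p$, and let $T_p$ be the rest of $J-p$. The vertices of $P_i$ before position $p_i$ lie in $S_p$, and those after it lie in $T_p$.

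Write $\wedge,\vee$ for coordinatewise minimum and maximum, and $N(W)$ for the set of neighbors of $W$ outside $W$. For separators $p,q$ we have
\begin{align*}
N(S_p\cap S_q)&\subseteq(p\cup q)\setminus(T_p\cup T_q)=p\wedge q,\\
N(T_p\cap T_q)&\subseteq(p\cup q)\setminus(S_p\cup S_q)=p\vee q,\\
N(S_p\cap T_q)&\subseteq(p\cup q)\setminus(T_p\cup S_q).
\end{align*}
By the first two lines, $p\wedge q$ and $p\vee q$ are separators. Let $a(p,q)=|\{i:p_i>q_i\}|$. The right side of the third line has $j+a(p,q)-a(q,p)$ vertices, and it separates $S_p\cap T_q$ from $s$. If $p_i\ge q_i+2$ for some $i$, then $S_p\cap T_q\neq\emptyset$, and $j$-connectivity gives $a(p,q)\ge a(q,p)$.

Split the separators into at most $2^j$ classes by the parities of their coordinates, and fix a class $\mathcal L$. It is closed under $\wedge$ and $\vee$. Unequal coordinates within $\mathcal L$ differ by at least $2$, so
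\begin{equation}\label{eq:balance}
a(p,q)=a(q,p)\qquad\text{for all coordinatewise incomparable }p,q\in\mathcal L.
\end{equation}
For each vertex $z$ that lies in a member of $\mathcal L$, call the minimum of all members containing $z$ a \emph{generator}. There are at most $n$ generators, and each $p\in\mathcal L$ is the maximum of the generators of its vertices. Write $p$ as a maximum of as few generators as possible.

Suppose that at least three are needed. For $h=1,2,3$, let $p^h\in\mathcal L$ be the maximum with the $h$-th generator omitted, and let $I_h=\{i:p^h_i<p_i\}$. These sets are nonempty by minimality. They are disjoint, since $i\in I_h$ means that only the $h$-th generator attains $p_i$. Applying~\eqref{eq:balance} to $p^1$ and $p^3$ gives $|I_1|=|I_3|$. Applying it to $p^1\wedge p^2$ and $p^3$ gives $|I_1|+|I_2|=|I_3|$, a contradiction. So two generators suffice, and $|\mathcal L|\le n^2$.

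To list the separators, branch on an inner vertex of $P_1$, then of $P_2$, and so on. A choice of $i$ vertices extends to a separator exactly when deleting them lowers the $s$--$t$ connectivity to $j-i$, which one maximum flow computation tests. Pruning all other branches gives polynomial time per separator.
\end{proof}

\end{document}
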